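\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{An Elton--Odell Theorem for Lattices in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every separable infinite-dimensional Banach space contains, for
some $\varepsilon>0$, an additive subgroup which is $1$-dense and
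$(1+\varepsilon)$-separated. Equivalently, its lattice packing and covering
constant is less than $2$. The same holds for super-reflexive spaces of any
density. This answers two questions of De Bernardi, Russo, Sezgek and Somaglia
and strengthens the theorem of Elton and Odell on separated sequences. For
separable spaces containing $c_0$ or $\ell_1$ the constant is at most $3/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Suppose that every vector of an infinite-dimensional Banach space $X$ is to be
approximated, with error at most $1$, by an element of a fixed set $L$. How far
apart can the elements of $L$ be kept? A maximal $1$-separated set will always
do. The problem considered here is whether one can do better, and whether $L$
can then be a \textit{lattice}, that is, a discrete additive subgroup.

The problem is usually stated in terms of the \textit{simultaneous packing and
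covering constants}
\begin{align*}
\gamma(X)&:=\inf\{r\colon \text{$X$ has a $2$-separated $r$-dense subset}\},\\
\gamma^*(X)&:=\inf\{r\colon \text{$X$ has a $2$-separated $r$-dense subgroup}\}.
\end{align*}
Clearly $1\le\gamma(X)\le\gamma^*(X)$ and $\gamma(X)\le2$. The equality
$\gamma(X)=2$ means that every packing of $X$ by unit balls leaves room for a
further ball of any radius less than $1$. In finite dimensions these constants
go back to Rogers \cite{R1}.

In infinite dimensions Rogers \cite{R2} proved that $\gamma^*(X)\le3$.
Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ}, in their work on
coefficient quantization, obtained $\gamma^*(X)\le2$ for separable $X$. De
Bernardi, Russo and Somaglia \cite{DRS} removed the separability assumption.
The value $2$ has remained the best bound for general separable spaces, even
for $\gamma$. More is known for particular norms. For $1\le p<\infty$ one has
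$\gamma(\ell_p)=\gamma^*(\ell_p)=2^{1-1/p}$ \cite{Sw,DRS}. De Bernardi, Russo,
Sezgek and Somaglia \cite{DRSS} proved, among other results, that
$\gamma^*(X)=1$ if $X$ is separable and octahedral and that $\gamma^*(X)<2$ if
$X$ is uniformly convex. They also found reflexive spaces of density
$\aleph_\omega$ with $\gamma(X)=2$, and asked whether $\gamma(X)=2$ is possible
for a separable space, or for a super-reflexive one. We show that both answers
are negative, even for the larger constant $\gamma^*$.

\begin{maintheorem}
Let $X$ be an infinite-dimensional Banach space which is separable or
super-reflexive. Then, for some $\varepsilon>0$, $X$ contains a
$(1+\varepsilon)$-separated and $1$-dense subgroup. That is,
$$\gamma(X)\le\gamma^*(X)<2.$$
Moreover:
\begin{itemize}
\item[(a)] if $X$ is separable and contains an isomorph of $c_0$ or of
$\ell_1$, then $\gamma^*(X)\le3/2$;
\item[(b)] if $X$ is isomorphic to a uniformly convex space $Y$ with modulus of
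convexity $\delta_Y$, then $\gamma^*(X)\le2/(1+\delta_Y(1/3))$.
\end{itemize}
\end{maintheorem}

The spaces $\ell_p$ show that $\varepsilon$ must depend on $X$. On the other
hand, the bound in (b) does not depend on the distance from $X$ to $Y$.

Let $K(X)$ be \textit{Kottman's constant}, the supremum of those $s$ for which
the unit ball of $X$ contains an infinite $s$-separated set. Elton and Odell
\cite{EO} proved that $K(X)>1$ for every infinite-dimensional $X$. A symmetric
version is due to Russo \cite{Ru}, and a toroidal version for complex spaces
appears in \cite{AA}. An inequality of Casini, Papini and Zanco, extended to all
spaces in \cite[Section~2]{DRSS}, states that $\gamma(X)\ge2/K(X)$. Hence, as is
pointed out in \cite{DRSS}, the inequality $\gamma(X)<2$ for separable spaces
contains the Elton--Odell theorem. Our proof does not use that theorem.

Our starting point is the construction of separated lattice nets in
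\cite[Section~5]{DOSZ}. There each generator is the sum $y+e$ of a target $y$,
taken from a dense sequence, and a short vector $e$ in a new direction. The
target provides density and the new direction provides separation. We use this
idea in the recursive form of \cite{DRS,DRSS}, which draws on Klee \cite{K}.
To get below $2$, the authors of \cite{DRSS} assume that adding $e$ increases
the norms of all earlier unit vectors by a fixed amount. A general norm has no
such property.

Section~\ref{sec: construction} shows that much less is needed. The new
generator may be allowed to come too close to \textit{one} old lattice point,
because moving it away from that point gains more in separation than it loses in
approximation. It remains to ensure that there is at most one such point. As in
\cite{DOSZ}, the argument divides according to whether $X$ contains $c_0$. If it
does not, we prove a geometric result of independent interest
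(Theorem~\ref{thm: noc0}), which supplies the required directions $e$ modulo a
fixed finite-dimensional subspace. If it does, we quantize coefficients inside
a copy of $c_0$ (Theorem~\ref{thm: c0}). The separable case thus uses only
Sections~\ref{sec: construction}--\ref{sec: c0}. Section~\ref{sec: isomorphic}
treats $\ell_1$ and super-reflexive spaces, and the last section lists some
questions.

All spaces are real, and $X$ always denotes an infinite-dimensional Banach
space. Its closed unit ball is $Ba(X)$ and its density character is $\dens X$.
We write $Y\hookrightarrow X$ if $X$ contains an isomorph of $Y$. A set
$L\subset X$ is \textit{$s$-separated} if $\|l-l'\|\ge s$ for distinct
$l,l'\in L$, and \textit{$r$-dense} if for each $y\in X$ there is $l\in L$ with
$\|y-l\|\le r$. The modulus of convexity of $Y$ is
$$\delta_Y(t):=\inf\{1-\|u+v\|/2\colon u,v\in Ba(Y),\ \|u-v\|\ge t\}.$$
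Given $s>1$, we put
\begin{equation}\label{eq: r}
r=r(s):=\frac{s^2}{2s-1},\qquad\text{so that}\qquad
1<r<s\quad\text{and}\quad\frac sr=2-\frac1s<2.
\end{equation}

\section{A Construction of Lattices}\label{sec: construction}

Call a subspace of $X$ \textit{small} if it is the closed linear span of fewer
than $\dens X$ vectors. When $X$ is separable this means that it is
finite-dimensional. The result of this section is the following criterion.

\begin{proposition}\label{prop: criterion}
Let $1<s\le2\theta$, and let $p$ be a seminorm on $X$ with $p\le\|\cdot\|$.
Suppose that for every small subspace $E$ there is $e\in Ba(X)$ such that
\begin{itemize}
\item[(i)] $p(e+x)\ge\theta$ for all $x\in E$;
\item[(ii)] if $x\in E$ and $\|e+x\|\le s$, then $p(x)<\theta/2$.
\end{itemize}
Then $\gamma^*(X)\le2s/(2s-1)$.
\end{proposition}

We first explain how to move away from a single lattice point. In the next
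lemma that point is the origin and $x$ is the target.

\begin{lemma}\label{lem: push}
Let $s>1$ and $r=r(s)$. Let $e\in Ba(X)$ and let $x\in X$ satisfy $\|x\|\ge r$.
Then there are $\sigma\in\{-1,1\}$ and $\mu\in[1,2)$ such that the vector
$c:=\sigma e+\mu x$ satisfies
$$\|c-x\|\le r\qquad\text{and}\qquad\|c\|\ge s,$$
with $\|c\|=s$ if $\mu>1$.
\end{lemma}

\begin{proof}
Choose $f\in Ba(X^*)$ with $f(x)=\|x\|$, and choose $\sigma$ so that
$f(\sigma e)\ge0$. Then $\|\sigma e+\lambda x\|\ge\lambda r$ for $\lambda\ge0$.
Let $\mu$ be the least $\lambda\ge1$ for which $\|\sigma e+\lambda x\|\ge s$.
Thus $\mu\le s/r<2$. If $\mu=1$ then $\|c-x\|=\|e\|\le r$. If $\mu>1$ then
$\|c\|=s$ by continuity. In that case the identity
$$c-x=\frac1\mu\,\sigma e+\Bigl(1-\frac1\mu\Bigr)c$$
gives, by \eqref{eq: r},
\[
\|c-x\|\le s-\frac{s-1}\mu\le s-\frac{(s-1)r}s=r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: criterion}]
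Let $r=r(s)$ and $\kappa=\dens X$. Call a subgroup $L$ \textit{admissible} if
$$\|l\|\ge s\quad\text{and}\quad p(l)\ge\theta\qquad(l\in L\setminus\{0\}).$$

\textit{Claim:} Let $L$ be an admissible subgroup generated by fewer than
$\kappa$ vectors, and suppose that $\|y-l\|>r$ for all $l\in L$. Then there is
$c\in X$ such that $L+\Z c$ is admissible and contains a point within distance
$r$ of $y$.

\textit{Proof of the Claim:} Let $E$ be the closed linear span of $L\cup\{y\}$
and choose $e$ as in the hypothesis. Note that (i) and (ii) also hold for $-e$.
We shall find $x\in y+L$ and $c\in\pm e+E$ such that
\begin{equation}\label{eq: goal}
\|c-x\|\le r\qquad\text{and}\qquad\|c+l\|\ge s\quad(l\in L).
\end{equation}
If $p(y+l)\ge\theta/2$ for all $l\in L$, then (ii) shows that $x:=y$ and
$c:=e+y$ satisfy \eqref{eq: goal}.

Otherwise choose $x\in y+L$ with $p(x)<\theta/2$. Since $\|x\|>r$,
Lemma~\ref{lem: push} provides $c=\sigma e+\mu x$ with $\|c-x\|\le r$ and
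$\|c\|\ge s$. We have $p(\mu x)<\theta/2$. For $\mu=1$ this is the choice of
$x$, and for $\mu>1$ it follows from (ii) because $\|c\|=s$. So if
$l\in L\setminus\{0\}$, then
$$p(\mu x+l)\ge p(l)-p(\mu x)>\theta/2,$$
and (ii) yields $\|c+l\|>s$. This proves \eqref{eq: goal}.

For $l\in L$ and a nonzero integer $q$, condition (i) gives
$p(qc+l)\ge|q|\theta$. In particular $\|qc+l\|\ge2\theta\ge s$ if $|q|\ge2$.
For $|q|=1$ we have $\|qc+l\|\ge s$ by \eqref{eq: goal}. Hence $L+\Z c$ is
admissible. It contains $c+(y-x)$, whose distance from $y$ is at most $r$. The
Claim is proved.

Now let $(y_\alpha)_{\alpha<\kappa}$ be dense in $X$. Define an increasing
family $(L_\alpha)_{\alpha\le\kappa}$ of admissible subgroups by starting with
$L_0=\{0\}$ and taking unions at limit ordinals. If $L_\alpha$ has a point
within distance $r$ of $y_\alpha$, let $L_{\alpha+1}=L_\alpha$. Otherwise obtain
$L_{\alpha+1}$ from the Claim, which applies because $L_\alpha$ is generated by
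at most $|\alpha|$ vectors. The group $L_\kappa$ is $s$-separated and is
$r'$-dense for every $r'>r$. Multiplying it by $2/s$, we obtain
$\gamma^*(X)\le2r/s=2s/(2s-1)$.
\end{proof}

\section{Spaces Not Containing $c_0$}\label{sec: noc0}

The next theorem is the main step in the proof of the Main Theorem. It does not
require separability.

\begin{theorem}\label{thm: noc0}
Suppose that $X$ contains no isomorph of $c_0$. Let $0<\theta<1$ and $t>0$.
Then there are $s>1$ and a finite-dimensional subspace $F$ with the following
property. For every finite-dimensional subspace $E\supseteq F$ there is a unit
vector $e$ such that $\dist(e,E)\ge\theta$ and
$$\|e+x\|>s\qquad\text{whenever $x\in E$ and $\dist(x,F)\ge t$}.$$
\end{theorem}

As in \cite{EO}, we shall suppose that vectors can repeatedly be absorbed by
later ones with almost no increase in norm, and deduce that
$c_0\hookrightarrow X$. Here we have no control over which vector is absorbed,
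so the process yields binary trees. The following lemma extracts a copy of $c_0$
from such trees. Its proof adapts the counting argument of Szemer\'edi's cube
lemma \cite{Sz}.

\begin{lemma}\label{lem: cube}
Let $\tau>0$ and let $(E_k)_{k\ge1}$ be finite-dimensional subspaces of $X$.
Suppose that for every $N$ there is a family $(z^N_a)_{a\in\{0,1\}^N}$ in
$Ba(X)$ such that
\begin{itemize}
\item[(i)] $\|z^N_a-z^N_b\|\ge\tau$ whenever $a\ne b$;
\item[(ii)] $z^N_a-z^N_b\in E_k$ whenever $1\le k\le N$ and $a_i=b_i$ for all
$i>k$.
\end{itemize}
Then $c_0\hookrightarrow X$.
\end{lemma}

\begin{proof}
We choose by induction vectors $v_1,v_2,\dots$ of norm at least $\tau$, and
numbers $d_0,d_1,\dots>0$, such that for each $n\ge0$ the set
$$S(n,N):=\Bigl\{a\in\{0,1\}^N\colon
\Bigl\|z^N_a+\sum_{i\in I}v_i\Bigr\|\le2-2^{-n}
\text{ for all }I\subseteq\{1,\dots,n\}\Bigr\}$$
has at least $d_n2^N$ elements for infinitely many $N$. For $n=0$ take $d_0=1$.

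Suppose that $v_1,\dots,v_n$ and $d_n$ have been chosen. Fix $k\ge1$ with
$2^{-k}\le d_n/2$. The set $C:=\{v\in E_k\colon\tau\le\|v\|\le2\}$ is compact,
so it has a finite subset $V$ which is $2^{-n-1}$-dense in $C$. Note that $V$
does not depend on $N$.

Let $N\ge k$ be such that $|S(n,N)|\ge d_n2^N$. Divide $\{0,1\}^N$ into
$2^{N-k}$ classes according to the coordinates $a_{k+1},\dots,a_N$. At most
$2^{N-k}\le d_n2^{N-1}$ elements of $S(n,N)$ are the only member of $S(n,N)$ in
their class. So for at least $d_n2^{N-1}$ elements $a\in S(n,N)$ we can choose
$b(a)\in S(n,N)\setminus\{a\}$ in the class of $a$. By (i) and (ii),
$z^N_{b(a)}-z^N_a\in C$. Hence there is $v\in V$ such that
\begin{equation}\label{eq: shift}
\|z^N_a+v-z^N_{b(a)}\|\le2^{-n-1}
\end{equation}
for at least $d_n2^{N-1}/|V|$ of these $a$. The same $v$ occurs for infinitely
many $N$. Call it $v_{n+1}$ and put $d_{n+1}:=d_n/(2|V|)$. If $a$ satisfies
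\eqref{eq: shift} with $v=v_{n+1}$, and if $I\subseteq\{1,\dots,n\}$, then
$$\Bigl\|z^N_a+v_{n+1}+\sum_{i\in I}v_i\Bigr\|
\le\Bigl\|z^N_{b(a)}+\sum_{i\in I}v_i\Bigr\|+2^{-n-1}\le2-2^{-n-1}.$$
Since also $a\in S(n,N)$, we get $a\in S(n+1,N)$. This completes the induction.

For every $n$ some $S(n,N)$ is nonempty, so $\|\sum_{i\in I}v_i\|\le3$ for all
finite $I\subset\N$. Thus $\sum_i|f(v_i)|\le6\|f\|$ for every $f\in X^*$, while
$\sum_iv_i$ diverges because $\|v_i\|\ge\tau$. By the theorem of Bessaga and
Pe\l czy\'nski \cite{BP}, a Banach space in which there is a divergent weakly
unconditionally Cauchy series contains an isomorph of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: noc0}]
Suppose that no pair $(s,F)$ has the stated property. Choose $s_k>1$ with
$\prod_{k\ge1}s_k\le1/\theta$, and let $E_0=\{0\}$. Using the failure of the
property for $(s_k,E_{k-1})$, and homogeneity, we obtain finite-dimensional
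subspaces $E_0\subseteq E_1\subseteq\cdots$ such that the following holds for
every $k\ge1$. If $u\ne0$ and $\dist(u,E_k)\ge\theta\|u\|$, then there is
$x\in E_k$ with
\begin{equation}\label{eq: absorb}
\dist(x,E_{k-1})\ge t\|u\|\qquad\text{and}\qquad\|u+x\|\le s_k\|u\|.
\end{equation}

Fix $N$. Since $E_N$ is finite-dimensional, there is $w\in X$ with
$\|w\|=\dist(w,E_N)=\theta$. By downward induction on $k=N,N-1,\dots,0$ we
define vectors $u(a_{k+1},\dots,a_N)$, where $a_i\in\{0,1\}$, such that
\begin{equation}\label{eq: node}
u(a_{k+1},\dots,a_N)\in w+E_N,\qquad
\|u(a_{k+1},\dots,a_N)\|\le\theta\prod_{i=k+1}^Ns_i.
\end{equation}
For $k=N$ the string is empty and the vector is $w$. Suppose that $k\ge1$ and
that $u=u(a_{k+1},\dots,a_N)$ has been defined. By \eqref{eq: node},
$\theta\le\|u\|\le1$ and
$$\dist(u,E_k)\ge\dist(u,E_N)=\theta\ge\theta\|u\|.$$
So there is $x\in E_k$ satisfying \eqref{eq: absorb}. Put
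$$u(0,a_{k+1},\dots,a_N):=u,\qquad u(1,a_{k+1},\dots,a_N):=u+x.$$
Both vectors satisfy \eqref{eq: node} with $k-1$ in place of $k$.

The vectors $z^N_a:=u(a_1,\dots,a_N)$ belong to $Ba(X)$. Let $a\ne b$, and let
$k$ be the largest index with $a_k\ne b_k$. Let $x\in E_k$ be the vector chosen
at the node $(a_{k+1},\dots,a_N)$. All vectors added after that step lie in
$E_{k-1}$, so
$$z^N_a-z^N_b\in\pm x+E_{k-1}\subseteq E_k.$$
By \eqref{eq: absorb}, $\|z^N_a-z^N_b\|\ge t\theta$. Hence Lemma~\ref{lem: cube}
applies with $\tau=t\theta$, and $c_0\hookrightarrow X$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor: noc0}
If $X$ is separable and contains no isomorph of $c_0$, then $\gamma^*(X)<2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: noc0} with $\theta=3/4$ and $t=3/8$. After decreasing
$s$ we may assume that $1<s\le3/2$. Let $p(x):=\dist(x,F)$. Given a
finite-dimensional subspace $E$, the vector $e$ which the theorem provides for
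$E+F$ satisfies (i) and (ii) of Proposition~\ref{prop: criterion}. Thus
$\gamma^*(X)\le2s/(2s-1)<2$.
\end{proof}

\begin{remarks}
(i) Theorem~\ref{thm: noc0} gives a short route to the theorems of \cite{EO}
and \cite{Ru} in their substantial case, that of spaces not containing $c_0$.
Take $\theta=t=1/2$, and let $e_n$ be the vector provided for the span of $F$
and $e_1,\dots,e_{n-1}$. Then $\|e_n\pm e_m\|>s$ whenever $m<n$.

(ii) If $t<1$, the conclusion of Theorem~\ref{thm: noc0} fails for $c_0$ with
its usual norm. Given $F$, choose a member $u$ of the unit vector basis with
$\dist(u,F)\ge t$, and let $E$ be spanned by $F$ and $u$. For every unit vector
$e$, one of $e\pm u$ has norm at most $1$.
\end{remarks}

\section{Spaces Containing $c_0$}\label{sec: c0}

\begin{theorem}\label{thm: c0}
Suppose that $X$ is separable and $c_0\hookrightarrow X$. Then
$\gamma^*(X)\le3/2$.
\end{theorem}

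In \cite[Section~4]{DOSZ}, finite blocks of a copy of $c_0$ are used to quantize
the whole space, the point being that errors in disjoint blocks do not add up.
We use the same feature to obtain separation. Each generator receives a block,
and a new generator is displaced in all earlier blocks at once. Since $\gamma^*$
depends on the norm, we need an almost isometric copy of $c_0$ with good
coordinate functionals. The following fact is known (see \cite{DRT}), and we
include its short proof.

\begin{lemma}\label{lem: james}
Let $X$ be as in Theorem~\ref{thm: c0} and let $\delta>0$. There are sequences
$(u_i)$ in $X$ and $(f_i)$ in $X^*$ such that $f_i(u_j)=\delta_{ij}$,
$\|f_i\|\le1+\delta$, $f_i(x)\to0$ for every $x\in X$, and
\begin{equation}\label{eq: upper}
\Bigl\|\sum a_iu_i\Bigr\|\le\max|a_i|\qquad((a_i)\in c_0).
\end{equation}
\end{lemma}

\begin{proof}
By James's theorem \cite{J} there is a sequence $(w_i)$ in $X$ with
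$$(1+\delta)^{-1}\max|a_i|\le\Bigl\|\sum a_iw_i\Bigr\|\le\max|a_i|
\qquad((a_i)\in c_0).$$
Extend its coordinate functionals to $g_i\in X^*$ with $\|g_i\|\le1+\delta$. As
$X$ is separable, we may pass to a subsequence and assume that $(g_i)$ is
weak-star convergent. Take $u_i:=w_{2i}-w_{2i-1}$ and
$f_i:=(g_{2i}-g_{2i-1})/2$.
\end{proof}

For the rest of this section fix $1<s<3/2$ and let $r=r(s)$. Choose $\delta>0$
and an integer $m\ge2$ such that
\begin{equation}\label{eq: delta}
(1+\delta)s\le\frac32-\delta\qquad\text{and}\qquad\frac3{m-1}\le\delta.
\end{equation}
Take $(u_i)$ and $(f_i)$ from Lemma~\ref{lem: james}, and let $X_0$ be the
linear space of those $x$ for which only finitely many $f_i(x)$ are nonzero. It
is dense in $X$, since $x-\sum_{i>n}f_i(x)u_i$ belongs to $X_0$ and tends to
$x$.

\begin{definition}
A finite sequence $(c_k)_{k=1}^n$ in $X_0$ is \textit{triangular} if there are
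pairwise disjoint $m$-element sets $I_1,\dots,I_n\subset\N$ such that, for every
$k$ and every $i\in I_k$,
$$f_i(c_k)=1\qquad\text{and}\qquad f_i(c_j)=0\quad(j<k).$$
The empty sequence is allowed.
\end{definition}

We quantize the coefficients of a target one at a time, starting from the last,
as in Babai's nearest plane algorithm \cite{B}.

\begin{lemma}\label{lem: round}
Let $L$ be the group generated by a triangular sequence $(c_k)_{k=1}^n$, and let
$y\in X$. There is $x\in y+L$ such that each $k\le n$ satisfies at least one of
the following conditions:
\begin{itemize}
\item[(A)] two of the numbers $f_i(x)$, $i\in I_k$, differ by at least $3$;
\item[(B)] there are distinct $i_k,j_k\in I_k$ with
$$|f_{i_k}(x)-f_{j_k}(x)|\le\delta\qquad\text{and}\qquad
|f_{i_k}(x)+f_{j_k}(x)|\le1.$$
\end{itemize}
\end{lemma}

\begin{proof}
Start with $x=y$ and treat $k=n,n-1,\dots,1$ in turn. If (A) holds, leave $x$
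unchanged. Otherwise the $m$ numbers $f_i(x)$, $i\in I_k$, lie in an interval of
length $3$, so two of them differ by at most $\delta$. Adding $qc_k$ to $x$
preserves their difference and changes their sum by $2q$. Thus (B) holds after a
suitable choice of $q\in\Z$. The remaining steps add multiples of $c_j$ with
$j<k$, which does not affect $f_i(x)$ for $i\in I_k$.
\end{proof}

\begin{lemma}\label{lem: step}
Suppose that the group $L$ generated by a triangular sequence $(c_k)_{k=1}^n$ is
$s$-separated. Let $y\in X_0$ satisfy $\|y-l\|>r$ for all $l\in L$. Then there
is $c_{n+1}$ such that $(c_k)_{k=1}^{n+1}$ is triangular and generates an
$s$-separated group which has a point within distance $r$ of $y$.
\end{lemma}

\begin{proof}
Take $x\in y+L$ from Lemma~\ref{lem: round}, and let $B$ be the set of those $k$
which satisfy (B). Choose an $m$-element set $I_{n+1}$, disjoint from
$I_1,\dots,I_n$, such that $f_i$ vanishes on $y,c_1,\dots,c_n$ for all
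$i\in I_{n+1}$. By \eqref{eq: upper}, the vector
$$e:=\sum_{i\in I_{n+1}}u_i+\sum_{k\in B}(u_{i_k}-u_{j_k})$$
belongs to $Ba(X)$. Since $\|x\|>r$, Lemma~\ref{lem: push} provides
$c=\sigma e+\mu x\in X_0$ with $1\le\mu<2$ and $\|c-x\|\le r$. We claim that
\begin{equation}\label{eq: separated}
\|c+l\|\ge s\qquad(l\in L).
\end{equation}
For $l=0$ this is part of Lemma~\ref{lem: push}. Otherwise write
$l=\sum_{j\le k}q_jc_j$ with $q_j\in\Z$ and $q_k\ne0$. Then $f_i(l)=q_k$ for all
$i\in I_k$. By \eqref{eq: delta} and the bound $\|f_i\|\le1+\delta$, it suffices
to show that
\begin{equation}\label{eq: coordinate}
\max_{i\in I_k}|f_i(c)+q_k|\ge\frac32-\delta.
\end{equation}

If $k\notin B$, then $f_i(c)=\mu f_i(x)$ for $i\in I_k$. By (A), two of these
numbers differ by at least $3$, and \eqref{eq: coordinate} follows.

If $k\in B$, write $f_{i_k}(c)=\alpha+\beta$ and $f_{j_k}(c)=\alpha-\beta$, so
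that
$$\alpha=\frac\mu2\bigl(f_{i_k}(x)+f_{j_k}(x)\bigr),\qquad
\beta=\sigma+\frac\mu2\bigl(f_{i_k}(x)-f_{j_k}(x)\bigr).$$
By (B), $|\beta|\ge1-\delta$. We also have $|\alpha|\le1/2$. For $\mu=1$ this
follows from (B). For $\mu>1$ we have $\|c\|=s$, and it follows from
$$|\alpha|+|\beta|=\max(|\alpha+\beta|,|\alpha-\beta|)
\le(1+\delta)s\le\frac32-\delta.$$
Since $q_k$ is a nonzero integer, we obtain
$$\max(|\alpha+q_k+\beta|,|\alpha+q_k-\beta|)=|\alpha+q_k|+|\beta|
\ge\frac32-\delta.$$
This proves \eqref{eq: coordinate}, and hence \eqref{eq: separated}.

Put $c_{n+1}:=\sigma c$. For $i\in I_{n+1}$ we have $f_i(x)=0$, and so
$f_i(c_{n+1})=1$. Thus the extended sequence is triangular. If $l\in L$ and $q$
is an integer with $|q|\ge2$, then evaluating such an $f_i$ gives
$\|qc+l\|\ge2/(1+\delta)\ge s$. Together with \eqref{eq: separated}, this shows
that $L+\Z c$ is $s$-separated. Finally, its element $c+(y-x)$ is within
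distance $r$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: c0}]
Let $(y_j)$ be a sequence in $X_0$ which is dense in $X$. Start with the empty
triangular sequence and consider $y_1,y_2,\dots$ in turn. Apply
Lemma~\ref{lem: step} whenever the current group has no point within distance
$r$ of $y_j$. The union of the resulting groups is $s$-separated and is
$r'$-dense for every $r'>r$. Hence $\gamma^*(X)\le2r/s=2s/(2s-1)$. Now let $s$
increase to $3/2$.
\end{proof}

\begin{remarks}
(i) Separability is needed in Theorem~\ref{thm: c0}. By
\cite[Theorem~B]{DRSS}, $\gamma(\ell_p(\aleph_1)\oplus_1Z)=2^{1-1/p}$ for every
separable $Z$ and every $1\le p<\infty$.

(ii) In the separable case our lattices can be taken to consist of the integer
combinations of a linearly independent semi-normalized dictionary, which then
has the Net Quantization Property of \cite{DOSZ}. To see this, use only targets
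which are dense in $3rBa(X)$. The generator $c+(y-x)$ adjoined at each step lies
outside the span of the earlier ones and has norm between $s$ and $4r$. The
resulting group is $r'$-dense in $3rBa(X)$ for all $r'>r$, so its span is dense.
By \cite[Section~5]{DOSZ}, if the integer combinations of a fundamental sequence
are $\varepsilon_0$-dense in $Ba(X)$ with $\varepsilon_0<1/2$, then they are
$\varepsilon_1$-dense in $X$ for all $\varepsilon_1>\varepsilon_0$. So the group
is still $r'$-dense in $X$ for all $r'>r$.
\end{remarks}

\section{Further Isomorphic Estimates}\label{sec: isomorphic}

In this section we apply Proposition~\ref{prop: criterion} to seminorms which
come from operators on $X$. As in Theorem~\ref{thm: c0}, the resulting bounds
hold for all equivalent norms at once. For spaces containing $\ell_1$ we use the
Rademacher functions, a device familiar from octahedral renormings (see e.g.\
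\cite{KSW}).

\begin{theorem}\label{thm: l1}
Suppose that $X$ is separable and $\ell_1\hookrightarrow X$. Then
$\gamma^*(X)\le3/2$.
\end{theorem}

\begin{proof}
Let $1<s<3/2$ and choose $2s/3<\theta<\theta'<1$. By James's theorem \cite{J}
there is a sequence $(u_n)$ in $Ba(X)$ with
$\|\sum a_nu_n\|\ge\theta'\sum|a_n|$ for all $(a_n)\in\ell_1$. Let $(g_n)$ be
the Rademacher functions on $[0,1]$. The map $u_n\mapsto\theta'g_n$ defines an
operator of norm at most $1$ into $L_\infty[0,1]$. Since $L_\infty[0,1]$ is
$1$-injective, it extends to $T\colon X\to L_\infty[0,1]$ with $\|T\|\le1$. Put
$p(x):=\|Tx\|_\infty$.

On any fixed set of positive measure, $g_n$ takes each of the values $\pm1$ with
positive measure once $n$ is large. Hence
$\|h+\theta'g_n\|_\infty\to\|h\|_\infty+\theta'$ for every $h\in L_\infty[0,1]$.
These functions of $h$ are $1$-Lipschitz, so the convergence is uniform on
compact sets. Given a finite-dimensional subspace $E$, we can therefore choose
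$e=u_n$ so that
$$p(e+x)\ge p(x)+\theta\qquad(x\in E,\ p(x)\le3).$$
If $p(x)>3$, then $p(e+x)>2>s$. So (i) of Proposition~\ref{prop: criterion}
holds. Moreover, if $x\in E$ and $\|e+x\|\le s$, then
$p(x)\le s-\theta<\theta/2$, which is (ii). Thus $\gamma^*(X)\le2s/(2s-1)$, and
we let $s$ increase to $3/2$.
\end{proof}

The next result holds for spaces of any density. The choice of $F$ in its proof
is a stabilization argument of the kind used in \cite{J}.

\begin{theorem}\label{thm: uc}
Suppose that there is a bounded operator $T$ from $X$ onto an
infinite-dimensional uniformly convex Banach space $Y$ with $\dens Y=\dens X$.
Then
$$\gamma^*(X)\le\frac2{1+\delta_Y(1/3)}.$$
If $Y$ is a Hilbert space, then $\gamma^*(X)\le(5+\sqrt5)/4<1.81$.
\end{theorem}

\begin{proof}
For a small subspace $F$ of $X$, let
$$\rho(F):=\sup\{\dist(Tx,T(F))\colon x\in Ba(X)\}.$$
The closure of $T(F)$ is a proper subspace of $Y$, and $T(Ba(X))$ contains a
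ball about zero. So Riesz's lemma shows that the infimum $\rho$ of $\rho(F)$
over all small $F$ is positive. Given $0<\theta<1$, choose a small $F$ with
$\theta\rho(F)<\rho$, and put
$$p(x):=\frac{\dist(Tx,T(F))}{\rho(F)}.$$
Then $p\le\|\cdot\|$. If $E$ is small, then so is the closure $G$ of $E+F$. As
$\rho(G)>\theta\rho(F)$, there is $e\in Ba(X)$ with
$\dist(Te,T(G))>\theta\rho(F)$. Hence
\begin{equation}\label{eq: far}
p(e+x)\ge\theta\qquad(x\in E),
\end{equation}
which is (i) of Proposition~\ref{prop: criterion}. It remains to specify $s$ and
$\theta$ so that (ii) follows.

Let $\delta:=\delta_Y(1/3)$, so that $0<\delta\le1/6$. Take $1<s<1/(1-\delta)$
and $s(1-\delta)<\theta<1$. Then $\theta>5s/6$, so $s\le2\theta$ and
$\theta/(2s)>1/3$. Suppose that $x\in E$, $\|e+x\|\le s$ and $p(x)\ge\theta/2$.
Since $Y$ is reflexive, distances to $Z:=\overline{T(F)}$ are attained. So there
are $u,v\in Ba(Y)$ with
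$$u\in\frac{Te}{s\rho(F)}+Z,\qquad v\in\frac{T(e+x)}{s\rho(F)}+Z.$$
We have $\|u-v\|\ge p(x)/s>1/3$, and therefore
$$p(e+x/2)\le s\,\frac{\|u+v\|}2\le s(1-\delta)<\theta.$$
This contradicts \eqref{eq: far}. Thus (ii) holds and
$\gamma^*(X)\le2/(2-1/s)$. Letting $s$ increase to $1/(1-\delta)$ gives the
first assertion.

If $Y$ is a Hilbert space, take instead $1<s<\sqrt5/2$, and choose $\theta<1$ so
close to $1$ that $s\le2\theta$ and
$$\sqrt{s^2-\theta^2}+\sqrt{1-\theta^2}<\theta/2.$$
Now $p(x)=\|Sx\|$ for an operator $S$ from $X$ into a Hilbert space. Let $h$ be
the orthogonal projection of $Se$ onto the closure of $S(E)$. By
\eqref{eq: far}, $\|Se-h\|\ge\theta$. Hence $\|h\|\le\sqrt{1-\theta^2}$, and
$\|h+Sx\|\le\sqrt{s^2-\theta^2}$ whenever $x\in E$ and $\|e+x\|\le s$. For such
$x$ we get $p(x)<\theta/2$, which is (ii). Letting $s$ increase to $\sqrt5/2$,
we obtain $\gamma^*(X)\le\sqrt5/(\sqrt5-1)=(5+\sqrt5)/4$.
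\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $X$ is separable, then $\gamma^*(X)<2$ by Corollary~\ref{cor: noc0} or by
Theorem~\ref{thm: c0}. Part (a) consists of Theorems~\ref{thm: c0}
and~\ref{thm: l1}, and part (b) is a special case of Theorem~\ref{thm: uc}.
Every super-reflexive space is isomorphic to a uniformly convex space \cite{E},
so (b) gives $\gamma^*(X)<2$ for these spaces as well. In either case there is a
$2$-separated $R$-dense subgroup $L$ with $R<2$, and $R^{-1}L$ is $1$-dense and
$(2/R)$-separated.
\end{proof}

\section{Some Questions}

The identity $\gamma(X)=2/K(X)$ holds for $\ell_p$ but fails in general
\cite{DRSS}. The Main Theorem shows that, for separable $X$, both sides are less
than $2$. Our proof of Theorem~\ref{thm: noc0} gives no estimate of $s$ in terms
of $K(X)$.

\begin{question}
Given $\varepsilon>0$, is there $\eta>0$ such that $\gamma^*(X)\le2-\eta$ for
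every separable $X$ with $K(X)\ge1+\varepsilon$?
\end{question}

Lemma~\ref{lem: cube} depends on the compactness of the balls of the spaces
$E_k$, which is not available for small subspaces of a nonseparable space.

\begin{question}
Is there a Banach space $X$ of density $\aleph_1$ with $\gamma^*(X)=2$?
\end{question}

Finally, we do not know whether the numerical bounds above are sharp.

\begin{question}
What is the supremum of $\gamma^*(X)$ over the separable spaces containing
$c_0$? What is its supremum over the equivalent norms on $\ell_2$? By
Theorem~\ref{thm: uc} the latter lies between $\sqrt2$ and $(5+\sqrt5)/4$, and
it is asked in \cite{DRSS} whether it exceeds $\sqrt2$.
\end{question}

\end{document}
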